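\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{A variational proof of the defect band formula\\ for bubbly crystals with a line defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shrinking the bubbles in one row of a dilute two-dimensional bubbly crystal produces a waveguide at subwavelength frequencies. Ammari, Hiltunen and Yu showed that there is exactly one defect frequency for each quasi-periodicity along the row, and found a scalar equation which determines it to leading order. Their proof rests on asymptotic expansions of layer potentials and on Gohberg--Sigal theory. We give a short proof based on the Poincar\'e inequality, the min-max principle and Fourier series. It applies to every bubble radius $R\le 3/10$ and bounds the relative error in the formula with absolute constants.
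\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35P15, 35J25, 35C20.

\smallskip
\noindent\textbf{Keywords.} bubbly crystal, line defect, guided mode, high contrast, min-max principle.

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its radius \cite{Minnaert}. As a result, a periodic array of bubbles has a bandgap at subwavelength frequencies \cite{bandgap}, and a single bubble of a different size can trap a mode in this gap \cite{point}. If a whole row of bubbles is altered, the trapped waves travel along the row. Guided modes in other periodic media are studied in \cite{santosa,Brown}.

The basic result on such waveguides is due to Ammari, Hiltunen and Yu \cite[Theorem 4.1]{AHY}. Take a square lattice of circular bubbles with small radius $R$ and small density contrast $\delta$, and reduce the radius in one row to $R_d$. Their theorem states that, for each quasi-periodicity $\alpha_1$ along the row, exactly one subwavelength defect frequency lies outside the spectrum of the periodic crystal. This frequency differs by $O(R^2+\delta)$ from the root $\hat\omega$ of
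\begin{equation}\label{eq:dilute}
1+\left(\frac{\hat\omega^2R^2}{2\delta}\ln\frac{R}{R_d}+1-\frac{R^2}{R_d^2}\right)\frac1{2\pi}\int_0^{2\pi}\frac{(\omega^\alpha)^2}{\hat\omega^2-(\omega^\alpha)^2}\dx\alpha_2=0,
\end{equation}
where $\omega^\alpha$, $\alpha=(\alpha_1,\alpha_2)$, is the first band function. The proof in \cite{AHY} represents the defect by fictitious sources and inverts a matrix of quasi-periodic layer potentials asymptotically in $\delta$. It then expands the result in $R$, using the asymptotics of \cite{bandgap}, and concludes by Gohberg--Sigal theory.

Later work has reduced defect problems to discrete capacitance operators. An equation similar to \eqref{eq:dilute} is obtained in this way in \cite{Anderson}, for a defect in the material parameters. Line defects are treated in \cite{tight}, and norm-resolvent convergence for general configurations is proved in \cite{resolvent}. These reductions are asymptotic in $\delta$, so they do not by themselves count the eigenvalues within the approximation error of a band edge. We know of no proof of the theorem other than the original one.

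The purpose of this paper is to give a simpler proof, in which no operator is expanded asymptotically. It rests on three observations. First, the crystal is symmetric under reflection, so the edges of the first band are the Neumann and Dirichlet eigenvalues of one cell. This leaves room for at most one eigenvalue above the band. Second, a radial change of variables shows that shrinking a bubble lowers its mass by a larger factor than its stiffness. This produces an eigenvalue above the band and excludes any below it. Third, up to a factor $1+O(R^2)$, the defect changes the static Green's matrix of the bubbles in one diagonal entry only. Equation \eqref{eq:dilute} is then the case of equality in a Cauchy--Schwarz inequality.

The individual tools are known. Bracketing for high-contrast periodic media appears in \cite{HL}. Splitting off the bubble averages in a variational formulation is used in \cite{FA,resolvent}. Transplantation of trial functions goes back at least to \cite{PS}, and the use of a slowly decaying trial function to detect a weakly bound state is familiar from \cite{GJ}. None of the results of these papers, or of \cite{AHY}, is used in the proof.

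Section~\ref{sec:prelim} contains estimates in one cell and identifies the band edges. Section~\ref{sec:rep} reduces the defect problem to the bubble averages and compares it with the periodic problem. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} comments on the scope of the method. The statement in \cite{AHY} is phrased in terms of the characteristic values of an integral operator $\M^{\epsilon,\delta,\alpha_1}$; Appendix~\ref{app} checks that these are the frequencies of the defect modes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bubbly crystals and quadratic forms}

Let $Y^2=[-1/2,1/2)^2$, $Y_s=[-1/2,1/2)\times\R$ and $Y^*=\R/2\pi\Z$. The periodic crystal has a circular bubble of radius $R$ centred at each point of $\Z^2$, and $D$ denotes the one at the origin. In the defect crystal, the bubbles on the $x_1$-axis have radius $R_d=R+\epsilon\in(0,R)$. As in \cite{AHY}, both wave speeds equal $1$ and $\delta$ is the ratio of the densities. The wave equation is then
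\[
-\nabla\cdot\sigma\nabla u=\omega^2\sigma u,\qquad
\sigma=\frac1{\pi R^2}\ \text{ in the bubbles},\qquad \sigma=\frac{\delta}{\pi R^2}\ \text{ in the liquid},
\]
where the factor $1/(\pi R^2)$ is only a normalization.

Fix $\alpha_1\in Y^*$, and let $H$ be the space of functions in $H^1(Y_s)$ which are $\alpha_1$-quasi-periodic in $x_1$. For the periodic crystal and $n\in\Z$, set
\[
a_n(u)=\int_{Y^2+(0,n)}\sigma|\nabla u|^2,\qquad m_n(u)=\int_{Y^2+(0,n)}\sigma|u|^2,\qquad Q_{\lambda,n}=a_n-\lambda m_n,
\]
and let $P_nu$ be the average of $u$ over the bubble in the $n$th cell. We write $a$, $m$, $Q_\lambda$ for the sums over $n$, and $Pu=(P_nu)_n\in\ell^2(\Z)$. The same letters denote the associated sesquilinear forms. A superscript $d$ refers to the defect crystal, for which only the terms with $n=0$ change. A \emph{defect mode} of frequency $\omega$ is a non-zero $U\in H$ with $Q^d_{\omega^2}(U,\cdot)=0$.

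For $u\in H$, $v\in\ell^2(\Z)$ and a function $f$ of $\alpha_2$, we write
\[
\hat u(x,\alpha_2)=\sum_n u(x+(0,n))e^{-in\alpha_2},\qquad \hat v(\alpha_2)=\sum_n v_ne^{-in\alpha_2},\qquad \av{f}=\frac1{2\pi}\int_{Y^*}f\dx\alpha_2 .
\]
Let $\Lambda_{0,\alpha_1}$ be the set of $\omega\ge0$ such that $\omega^2$ is in the spectrum of the periodic problem in $Y_s$. By Floquet theory \cite{Kuchment}, this spectrum is the union over $\alpha_2$ of the eigenvalues of $a_0$ relative to $m_0$ on $\alpha$-quasi-periodic functions. The lowest of these Bloch eigenvalues is $\lambda_\alpha=(\omega^\alpha)^2$.

\begin{assump}\label{assump}
We have $0<R_d<R\le3/10$ and $\eta:=\delta/R_d^2\le\eta_0$, where $\eta_0\le1$ is a sufficiently small absolute constant.
\end{assump}

This assumption is in force throughout, and $C$ denotes absolute constants. Put
\[
t=\frac R{R_d},\qquad L=\ln\frac1{2R},\qquad L_d=\ln\frac1{2R_d},\qquad K=\frac{L_d}L=1+\frac{\ln t}{L},\qquad \beta=\frac{R^2}{2\delta}\ln t .
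\]
Since $2L\ge2\ln(5/3)>1/0.98$ and $2\ln t\le 2(t-1)\le t^2-1$, we have
\begin{equation}\label{eq:K}
0<K-1\le0.98\,(t^2-1),\qquad K\le2t .
\end{equation}
In particular $K<t^2$. This inequality is the role of diluteness in the proof.

\subsection{Estimates in the unit cell}

Let $B$ be the disk $r<1/2$, in polar coordinates $(r,\vartheta)$, and let the central bubble have radius $\varrho\in\{R,R_d\}$.

\begin{lem}\label{lem:disk}
Among the functions with average $z$ over the bubble and trace $\sum_k c_ke^{ik\vartheta}$ on $\p B$, the minimum of $\int_B\sigma|\nabla u|^2$ is
\[
\frac{|z-c_0|^2}{e(\varrho)}+\frac{2\delta}{R^2}\sum_{k\ne0}|k|\,\tau_k(\varrho)|c_k|^2,\qquad e(\varrho)=\frac{R^2}8+\frac{R^2}{2\delta}\ln\frac1{2\varrho},
\]
where $1\le\tau_k(R_d)\le\tau_k(R)\le\Theta:=(1+4R^2)/(1-4R^2)$.
\end{lem}

\begin{proof}
The angular modes decouple, and only the radial one contributes to $z$. Define the radial function $w$ by $w(1/2)=0$ and $-2\pi r\sigma w'=\min(1,r^2/\varrho^2)$. Its energy is $e(\varrho)$, and $z-c_0=\int_B\sigma\nabla u\cdot\nabla w$. The Cauchy--Schwarz inequality gives the first term.

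For $k\ne0$, put $b=(1-\delta)/(1+\delta)$. The radial profile of the minimizer is proportional to $(1-b)r^{|k|}$ in the bubble and to $r^{|k|}-b\varrho^{2|k|}r^{-|k|}$ outside it. Its flux through $\p B$ gives the second term, with
$\tau_k(\varrho)=(1+b(2\varrho)^{2|k|})/(1-b(2\varrho)^{2|k|})$.
\end{proof}

\begin{lem}\label{lem:poincare}
There is an absolute constant $C_1\ge1$ such that, for $u\in H^1(Y^2)$,
\begin{gather}
|P_0u|^2\le m_0(u)\le(1+C\eta)|P_0u|^2+C_1L_d\,a_0(u),\label{eq:P}\\
t^{-2}|P^d_0u|^2\le m^d_0(u)\le(1+C\eta)t^{-2}|P^d_0u|^2+C_1L_d\,a^d_0(u),\label{eq:Pd}\\
m_w(u):=\int_{Y^2\setminus D}\sigma|u|^2\le C\big(\delta R^{-2}m_0(u)+L\,a_0(u)\big).\label{eq:Pw}
\end{gather}
\end{lem}

\begin{proof}
Let $z$ and $c_0$ be as in Lemma~\ref{lem:disk}, and let $E=\int_{Y^2}\sigma|\nabla u|^2$. By the Poincar\'e inequality in the bubble, the integral of $\sigma|u|^2$ over the bubble exceeds $(\varrho/R)^2|z|^2$ by an amount in $[0,CE]$. By the Poincar\'e inequality in $Y^2$ and Lemma~\ref{lem:disk}, the integral over the liquid is at most
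\[
CE+C\delta R^{-2}|c_0|^2\le CE+C\delta R^{-2}\big(|z|^2+e(\varrho)E\big)\le C\delta R^{-2}|z|^2+C\ln\frac1{2\varrho}\,E .
\]
All three estimates follow, because $\delta R^{-2}\le\eta(\varrho/R)^2$.
\end{proof}

Set $\gamma=1/(2C_1L_d)<1$. In every cell of either crystal, Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:coercive}
a_n(u)\ge2\gamma\,m_n(u)\qquad\text{whenever }P_nu=0 .
\end{equation}
We shall also use the cut-off $\chi_\varrho$ which equals $1$ in the bubble, $\ln(2r)/\ln(2\varrho)$ for $\varrho<r<1/2$, and $0$ outside $B$. Since $K<t^2$ and $\eta$ is small,
\begin{equation}\label{eq:chi}
a_0(\chi_R)=\frac{2\delta}{R^2L}<\frac{2\eta}{L_d}<\gamma,\qquad a^d_0(\chi_{R_d})=\frac{2\eta}{L_d}\,t^{-2}.
\end{equation}

\subsection{The subwavelength band}

Write $\lambda_-=\lambda_{(\alpha_1,0)}$ and $\lambda_+=\lambda_{(\alpha_1,\pi)}$.

\begin{lem}\label{lem:band}
The function $\omega^\alpha$ is Lipschitz in $\alpha_2$, and the spectrum of the periodic problem in $[0,\gamma]$ is $\{\lambda_\alpha:\alpha_2\in Y^*\}=[\lambda_-,\lambda_+]$, with $0<\lambda_+\le2\delta/(R^2L)$. Moreover:
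\begin{itemize}
\item[(i)] $a_n(u)\ge\lambda_-m_n(u)$ for all $u\in H$ and $n\in\Z$;
\item[(ii)] there is a Bloch eigenfunction $\phi$ for $\lambda_+$ which is even in $x_2$, vanishes on $x_2=\pm1/2$, and has $P_0\phi=1$.
\end{itemize}
\end{lem}

\begin{proof}
The trial function $\chi_R$ gives $\lambda_\alpha\le2\delta/(R^2L)<\gamma$. By \eqref{eq:coercive} and the min-max principle, the second Bloch eigenvalue is at least $2\gamma$. Multiplying trial functions by $e^{i\xi x_2}$ shows that $\omega^\alpha$ is $1$-Lipschitz in $\alpha_2$.

Let $\phi$ be a lowest Bloch eigenfunction for $\alpha_2=\pi$. Let $\phi_N$ minimize $a_0/m_0$ among $\alpha_1$-quasi-periodic functions, with no condition on $x_2=\pm1/2$. Both problems are invariant under $x_2\mapsto-x_2$. The odd part of $\phi$ or $\phi_N$ thus solves the same eigenvalue equation and has average zero over $D$, so it vanishes by \eqref{eq:coercive}.

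Being even, $\phi_N$ is admissible for $\alpha_2=0$. This proves (i) and $\lambda_-\le\lambda_\alpha$. Being even and antiperiodic, $\phi$ vanishes on $x_2=\pm1/2$. It is therefore admissible for every $\alpha_2$, which proves $\lambda_\alpha\le\lambda_+$, and it is not constant, so $\lambda_+>0$. Finally, $P_0\phi\ne0$ by \eqref{eq:coercive}.
\end{proof}

We denote by $\phi_n\in H$ the translate of $\phi$ to the $n$th cell, extended by zero.

\section{Variational representation for bubbly crystals with a defect}\label{sec:rep}

\subsection{Reduction to the bubble averages}

For $0\le\lambda\le\gamma$ and $v\in\ell^2(\Z)$, define
\[
F_\lambda(v)=\min\{Q^d_\lambda(U):U\in H,\ P^dU=v\},\qquad \mu(v)=t^{-2}|v_0|^2+\sum_{n\ne0}|v_n|^2 .
\]

\begin{lem}\label{lem:F}
$F_\lambda$ is the form of a bounded self-adjoint operator, also denoted $F_\lambda$, which is norm-continuous in $\lambda$. The map $P^d$ is a bijection from the solutions of $Q_\lambda^d(U,\cdot)=0$ onto $\ker F_\lambda$. For $0\le\lambda'\le\lambda\le\gamma$,
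\begin{gather}
F_\lambda\le F_{\lambda'}-(\lambda-\lambda')\mu,\qquad F_0\le(2\eta/L_d)\,\mu,\label{eq:Fup}\\
F_\lambda\ge(1-C_1L_d\lambda)F_0-(1+C\eta)\lambda\mu.\label{eq:Flow}
\end{gather}
\end{lem}

\begin{proof}
Translates of the cut-offs give a bounded right inverse of $P^d$. By \eqref{eq:coercive}, the form $Q^d_\lambda\ge a^d/2$ is coercive on $\ker P^d$. Hence the minimizer $U_v$ exists and is characterized by $P^dU_v=v$ and $Q^d_\lambda(U_v,\cdot)=0$ on $\ker P^d$. It depends linearly on $v$, and the map $v\mapsto U_v$ is bounded and norm-continuous in $\lambda$. The identity $Q^d_\lambda(U_v,U)=(F_\lambda v,P^dU)$, valid for all $U\in H$, gives the bijection. The inequalities follow from \eqref{eq:P}, \eqref{eq:Pd} and \eqref{eq:chi} by summing over the cells and minimizing.
\end{proof}

\subsection{Comparison with the periodic crystal}

The first comparison determines the direction in which the defect moves the spectrum.

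\begin{lem}\label{lem:stretch}
Let $\theta=(K^{-1}+t^{-2})/2$ and $\kappa=(K^{-1}-t^{-2})/4>0$. There is a linear bijection $U\mapsto u$ of $H$ such that $Pu=P^dU$ and, for $0\le\lambda\le\lambda_+$,
\[
Q^d_\lambda(U)\ge Q'_\lambda(u)+\kappa\lambda|P_0u|^2,\qquad\text{where}\quad Q'_\lambda=\theta Q_{\lambda,0}+\sum_{n\ne0}Q_{\lambda,n}.
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the radial homeomorphism which is the identity outside $B$, is the dilation by $t$ for $r\le R_d$, and divides $y=\ln(2r)$ by $K$ for $R_d\le r\le1/2$. Put $u=U\circ\Phi^{-1}$. The dilation maps the defect bubble onto $D$ and preserves the average and the energy. In the annulus, the Dirichlet integral is $\iint(|\p_yU|^2+|\p_\vartheta U|^2)\dx y\dx\vartheta$, the area element is $r^2\dx y\dx\vartheta$, and $\Phi$ increases $r$. Therefore
\[
a^d_0(U)\ge K^{-1}a_0(u),\qquad m^d_0(U)\le t^{-2}m_0(u)+(K-t^{-2})m_w(u),
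\]
and so
\begin{equation}\label{eq:gain}
Q^d_{\lambda,0}(U)-\theta Q_{\lambda,0}(u)\ge2\kappa\big(a_0(u)+\lambda m_0(u)\big)-(K-t^{-2})\lambda m_w(u).
\end{equation}
By \eqref{eq:Pw} and $\lambda L\le2\delta R^{-2}=2\eta t^{-2}$, we have $\lambda m_w\le C\eta t^{-2}(a_0+\lambda m_0)$. By \eqref{eq:K},
\[
\frac{K-t^{-2}}{4\kappa}=\frac{K(Kt^2-1)}{t^2-K}\le100K^2\le400t^2 .
\]
For small $\eta_0$, the right-hand side of \eqref{eq:gain} is thus at least $\kappa(a_0(u)+\lambda m_0(u))\ge\kappa\lambda|P_0u|^2$.
\end{proof}

The second comparison is quantitative. For $q\in\ell^2(\Z)$, define the static Green's form
\[
g(q)=\sup_{u\in H}\big\{2\Re(Pu,q)-a(u)\big\}\in[0,\infty],
\]
and define $g^d$ in the same way with $P^d$ and $a^d$.

\begin{lem}\label{lem:green}
Let $g_*(q)=\av{|\hat q|^2/\lambda_\alpha}+\beta|q_0|^2$. Then $(1+C\eta)^{-1}g_*\le g^d\le\Theta g_*$.
\end{lem}

\begin{proof}
Let $\nu_\alpha$ be the minimum of $a_0(u)$ over $\alpha$-quasi-periodic $u$ with $P_0u=1$. By \eqref{eq:P}, $\nu_\alpha\ge\lambda_\alpha$. The first Bloch eigenfunction, normalized by $P_0u=1$, satisfies $a_0(u)\le\lambda_\alpha(1+C\eta+C_1L_da_0(u))$. Since $L_d\lambda_\alpha\le2\eta$, this gives $\nu_\alpha\le(1+C\eta)\lambda_\alpha$. Minimizing $a(u)=\av{a_0(\hat u)}$ separately for each $\alpha_2$, we find $\min_{Pu=v}a(u)=\av{\nu_\alpha|\hat v|^2}$. Hence
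\begin{equation}\label{eq:gfloquet}
g(q)=\av{|\hat q|^2/\nu_\alpha},\qquad \lambda_\alpha\le\nu_\alpha\le(1+C\eta)\lambda_\alpha .
\end{equation}

Next, in the suprema defining $g$ and $g^d$, optimize first over the values inside $B$. By Lemma~\ref{lem:disk}, we obtain $g=e(R)|q_0|^2+X_R$ and $g^d=e(R_d)|q_0|^2+X_{R_d}$, where
\begin{align*}
X_\varrho&=\sup_{u\in H}\Big\{2\Re\Big(c_0\bar q_0+\sum_{n\ne0}P_nu\,\bar q_n\Big)-E_\varrho(u)\Big\},\\
E_\varrho(u)&=\int_{Y_s\setminus B}\sigma|\nabla u|^2+\frac{2\delta}{R^2}\sum_{k\ne0}|k|\,\tau_k(\varrho)|c_k|^2 .
\end{align*}
Since $\Theta^{-1}E_R\le E_{R_d}\le E_R$, we have $X_R\le X_{R_d}\le\Theta X_R$. As $e(R_d)-e(R)=\beta$, it follows that
\[
g(q)+\beta|q_0|^2\le g^d(q)\le\Theta g(q)+\beta|q_0|^2 .
\]
Together with \eqref{eq:gfloquet}, this proves the lemma.
\end{proof}

\section{Subwavelength guided modes in the defect}\label{sec:main}

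\subsection{Existence and uniqueness}

\begin{prop}\label{prop:exist}
There is exactly one $\lambda^\epsilon\in[0,\gamma]\setminus[\lambda_-,\lambda_+]$ which is the squared frequency of a defect mode. It satisfies $\lambda^\epsilon>\lambda_+$, $F_{\lambda^\epsilon}\le0$ and $\dim\ker F_{\lambda^\epsilon}=1$.
\end{prop}

\begin{proof}
\emph{Below the band.} Let $0\le\lambda<\lambda_-$ and $U\ne0$. Lemmas~\ref{lem:stretch} and~\ref{lem:band}(i) give $Q^d_\lambda(U)\ge Q'_\lambda(u)>0$, so $U$ is not a defect mode.

\emph{Above the band.} Let $s(\lambda)$ be the top of the spectrum of $F_\lambda$. By Lemma~\ref{lem:F}, $s$ is continuous and strictly decreasing, and $s(\gamma)<0$. If $\lambda>\lambda_+$ and $v_0=0$, the trial function $\sum_n v_n\phi_n$ gives
\[
F_\lambda(v)\le-(\lambda-\lambda_+)\,m_0(\phi)\,\|v\|^2 .
\]
This holds on a subspace of codimension one. The spectrum of $F_\lambda$ above $-(\lambda-\lambda_+)m_0(\phi)$ therefore consists of at most one simple eigenvalue. Hence $\ker F_\lambda\ne\{0\}$ if and only if $s(\lambda)=0$, and the kernel is then one-dimensional. It remains to prove that $s(\lambda_+)>0$.

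\emph{At the upper edge.} Let $\lambda=\lambda_+$, $0<p<1$ and $z_n=(-p)^{|n|}$. Put $v_0=1/\theta$, $v_n=z_n$ for $n\ne0$, and $\psi=\sum_n v_n\phi_n$. Then $P\psi=v$ and $Q'_\lambda(\psi)=0$. Since $\phi$ is even in $x_2$, Green's formula gives, for $h\in H$,
\[
Q_{\lambda,n}(\phi_n,h)=N_n(h)+N_{n-1}(h),\qquad N_n(h)=\int_{-1/2}^{1/2}\sigma\,\p_2\phi(x_1,\tfrac12)\,\overline{h(x_1,n+\tfrac12)}\dx x_1 .
\]
The choice of $v_0$ cancels the factor $\theta$ in $Q'_\lambda$, so
\[
Q'_\lambda(\psi,h)=\sum_n(z_n+z_{n+1})N_n(h),\qquad\text{with}\quad\sum_n|z_n+z_{n+1}|^2\le2(1-p).
\]
By the trace inequality, $|Q'_\lambda(\psi,h)|\le C'(1-p)^{1/2}\|h\|_{H^1}$, where $C'$ does not depend on $p$. By \eqref{eq:coercive}, $Q'_\lambda$ is coercive on $\ker P$. Consequently $Q'_\lambda(\psi+h)\ge-C''(1-p)$ for all $h\in\ker P$, with $C''$ independent of $p$. Lemma~\ref{lem:stretch} now yields
\[
F_{\lambda_+}(v)\ge\kappa\lambda_+\theta^{-2}-C''(1-p),
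\]
which is positive for $p$ close to $1$.
\end{proof}

\subsection{The defect frequency in the dilute regime}

With $\lambda=\hat\omega^2$, equation \eqref{eq:dilute} reads
\begin{equation}\label{eq:secular}
1+(\beta\lambda+1-t^2)\,I(\lambda)=0,\qquad I(\lambda)=\av{\frac{\lambda_\alpha}{\lambda-\lambda_\alpha}}.
\end{equation}
Let $\mu^*(q)=\|q\|^2+(t^2-1)|q_0|^2$ be the form dual to $\mu$.

\begin{lem}\label{lem:root}
Equation \eqref{eq:secular} has exactly one root $\hat\lambda\in[0,\infty)\setminus[\lambda_-,\lambda_+]$. It satisfies $\hat\lambda>\lambda_+$ and
$1/\hat\lambda=\min_{q\ne0}g_*(q)/\mu^*(q)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:band} and \eqref{eq:K}, $\beta\lambda_+\le K-1<t^2-1$. For $\lambda<\lambda_-$, both $\beta\lambda+1-t^2$ and $I(\lambda)$ are negative, so there is no root. On $(\lambda_+,\infty)$, the function $I$ is positive and decreasing. It tends to $\infty$ as $\lambda\downarrow\lambda_+$, because $\lambda_\alpha$ is Lipschitz. Thus $1/I(\lambda)+\beta\lambda+1-t^2$ increases strictly from a negative value to $\infty$, and has exactly one zero $\hat\lambda$.

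The Cauchy--Schwarz inequality gives
\[
|q_0|^2=|\av{\hat q}|^2\le\hat\lambda I(\hat\lambda)\av{\big(\lambda_\alpha^{-1}-\hat\lambda^{-1}\big)|\hat q|^2},
\]
with equality for $\hat q=\lambda_\alpha/(\hat\lambda-\lambda_\alpha)$. Substituting $1/I(\hat\lambda)=t^2-1-\beta\hat\lambda$ turns this into $\mu^*(q)\le\hat\lambda g_*(q)$.
\end{proof}

We can now prove the theorem of \cite{AHY} in the following quantitative form.

\begin{thm}\label{thm:main}
There are absolute constants $c,C,\eta_0>0$ with the following property. Let $0<R_d<R\le3/10$, $\eta=\delta/R_d^2\le\eta_0$ and $\alpha_1\in Y^*$. Then $\M^{\epsilon,\delta,\alpha_1}$ has exactly one characteristic value $\omega^\epsilon(\alpha_1)\notin\Lambda_{0,\alpha_1}$ in the range $0<\omega\le(c/L_d)^{1/2}$. It lies above the first band, is at most $2\sqrt\eta$, and is the frequency of a defect mode which is unique up to a scalar factor. Equation \eqref{eq:dilute} has exactly one positive root $\hat\omega$ outside the first band, and
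\begin{equation}\label{eq:relative}
(1-4R^2-C\eta)\,\hat\omega\le\omega^\epsilon(\alpha_1)\le(1+C\eta)\,\hat\omega .
\end{equation}
In particular, $|\omega^\epsilon(\alpha_1)-\hat\omega|\le C(R^2+\eta)\sqrt\eta$.
\end{thm}

\begin{proof}
Take $c=1/(2C_1)$, so that $c/L_d=\gamma$. Existence and uniqueness of $\omega^\epsilon=\sqrt{\lambda^\epsilon}$ follow from Lemma~\ref{lem:band} and Propositions~\ref{prop:exist} and~\ref{prop:M}. Those of $\hat\omega=\hat\lambda^{1/2}$ follow from Lemma~\ref{lem:root}.

Let $\nu$ be the least constant with $F_0\le\nu\mu$. Applying \eqref{eq:Fup} with $\lambda'=0$ to a vector in $\ker F_{\lambda^\epsilon}$, we get $\lambda^\epsilon\le\nu\le2\eta/L_d\le4\eta$. Since $F_{\lambda^\epsilon}\le0$, inequality \eqref{eq:Flow} then gives
\[
\lambda^\epsilon\le\nu\le(1+C\eta)\lambda^\epsilon .
\]
Now $g^d(q)=\sup_v\{2\Re(v,q)-F_0(v)\}$ is the Legendre transform of $F_0$. This transform reverses order, is an involution on closed non-negative forms, and sends $\nu\mu$ to $\mu^*/\nu$. Hence $1/\nu=\inf_{q\ne0} g^d(q)/\mu^*(q)$, and Lemmas~\ref{lem:green} and~\ref{lem:root} yield
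\[
\Theta^{-1}\hat\lambda\le\nu\le(1+C\eta)\hat\lambda .
\]
As $\Theta^{-1/2}\ge1-4R^2$, the last two displays prove \eqref{eq:relative}. The final assertion follows from $\hat\lambda\le\Theta\nu\le C\eta$.
\end{proof}

\begin{rmk}
Fix the radii and let $\delta\to0$. The range in Theorem~\ref{thm:main} does not depend on $\delta$, so it contains the subwavelength regime $\omega=O(\sqrt\delta)$. We obtain $\omega^\epsilon=O(\sqrt\delta)$ and $\omega^\epsilon=\hat\omega+O(R^2\sqrt\delta+\delta^{3/2})$, which implies the estimate $\omega^\epsilon=\hat\omega+O(R^2+\delta)$ of \cite[Theorem 4.1]{AHY}. If the radii vary as well and $\delta\le R^2R_d^2$, the error is at most $CR^2$ with an absolute constant. All the statements are uniform in $\alpha_1$, including $\alpha_1=0$, and as $R_d\to R$.
\end{rmk}

\section{Concluding remarks}\label{sec:concl}

The existence and uniqueness of the defect band come from the reflection symmetry of the cell and from the inequality $K<t^2$. The formula for the band comes from the identity $e(R_d)-e(R)=\beta$. The argument needs no asymptotic information about $\omega^\alpha$, and it counts eigenvalues up to both edges of the band. We have not considered the other questions studied in \cite{AHY}, such as the slope of the defect band or enlarged bubbles in the non-dilute regime.

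\appendix
\section{Characteristic values of the integral operator}\label{app}

This appendix only translates between two formulations of the problem. The computation is that of the fictitious source method of \cite[Section 3]{AHY}, which we carry out in both directions.

Let $0<\omega<1$ with $\omega\notin\Lambda_{0,\alpha_1}$. Let $\Sl_D$ and $\Sl_D^\alpha$ be the outgoing and the $\alpha$-quasi-periodic Helmholtz single layer potentials on $\p D$. Define $\A^\alpha:L^2(\p D)^2\to H^1(\p D)\times L^2(\p D)$ by
\[
\A^\alpha(\varphi,\psi)=\big(\Sl_D\varphi-\Sl_D^\alpha\psi,\ \p_r\Sl_D\varphi|_--\delta\,\p_r\Sl_D^\alpha\psi|_+\big),
\]
and define $\A_D$ by replacing $\Sl_D^\alpha$ with $\Sl_D$. The operator $\A^\alpha$ is defined for all but finitely many $\alpha_2$. It is Fredholm of index zero, and it is injective because $\omega$ is neither a Bloch frequency nor a Dirichlet eigenfrequency of $D$.

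Write $J_k$ and $H_k=H_k^{(1)}$ for the Bessel and Hankel functions, and recall that $J_k$ and $J_k'$ do not vanish on $(0,1]$. A solution of the Helmholtz equation in $B\setminus\{r=\varrho\}$ has the form
\begin{equation}\label{eq:series}
\sum_k\xi_kJ_k(\omega r)e^{ik\vartheta}\quad(r<\varrho),\qquad\sum_k\big(h_kJ_k(\omega r)+\zeta_kH_k(\omega r)\big)e^{ik\vartheta}\quad(r>\varrho),
\end{equation}
where the series with coefficients $h_k$ converges in all of $B$. Its jumps $(u|_+-u|_-,\ \delta\p_ru|_+-\p_ru|_-)$ across $r=\varrho$ have the Fourier coefficients $h_kj_k(\varrho)-T_k(\varrho)(\xi_k,\zeta_k)^\top$, where
\[
j_k(\varrho)=\begin{pmatrix}J_k(\omega\varrho)\\ \delta\omega J_k'(\omega\varrho)\end{pmatrix},\qquad
T_k(\varrho)=\begin{pmatrix}J_k(\omega\varrho)&-H_k(\omega\varrho)\\ \omega J_k'(\omega\varrho)&-\delta\omega H_k'(\omega\varrho)\end{pmatrix}.
\]
We identify a pair $(\varphi,\psi)$ with the coefficients of $\Sl_D\varphi$ inside $D$ and of $\Sl_D\psi$ outside $D$, namely
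\[
\xi_k=-\tfrac{i\pi R}2H_k(\omega R)\varphi_k,\qquad\zeta_k=-\tfrac{i\pi R}2J_k(\omega R)\psi_k .
\]
In these coordinates, $\A_D$ acts on the $k$th mode as $T_k(R)$. The operator $\A_D^\epsilon$ of \cite{AHY} acts as $W_kT_k(R_d)$, where $W_k$ is the diagonal matrix with $W_kj_k(R_d)=j_k(R)$. Finally,
\[
\M^{\epsilon,\delta,\alpha_1}(\omega)=\mathrm{Id}+\av{(\A^\alpha)^{-1}}(\A_D^\epsilon-\A_D),
\]
on those pairs in $L^2(\p D)^2$ which $\A_D^\epsilon$ maps into $H^1(\p D)\times L^2(\p D)$. We call $\omega$ a characteristic value if this operator has a non-trivial kernel.

\begin{prop}\label{prop:M}
A frequency $\omega\in(0,1)\setminus\Lambda_{0,\alpha_1}$ is a characteristic value of $\M^{\epsilon,\delta,\alpha_1}$ if and only if it is the frequency of a defect mode.
\end{prop}

\begin{proof}
Since $\omega\notin\Lambda_{0,\alpha_1}$, the periodic problem in $Y_s$ with prescribed jumps $f=(f_1,f_2)$ across $\p D$ has a unique finite-energy solution $\tilde u$. Its Floquet transform equals $\Sl_D\varphi^\alpha$ in $D$ and $\Sl_D^\alpha\psi^\alpha$ in $Y^2\setminus D$, where $(\varphi^\alpha,\psi^\alpha)=-(\A^\alpha)^{-1}f$. The difference $(\Sl_D^\alpha-\Sl_D)\psi^\alpha$ is regular in $B$, so it contributes only to the $h_k$. Averaging over $\alpha_2$, we see that the coefficients $(\xi,\zeta)$ of $\tilde u$ are those of the pair $-\av{(\A^\alpha)^{-1}}f$.

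Thus $(\xi,\zeta)$ is in the kernel of $\M^{\epsilon,\delta,\alpha_1}(\omega)$ exactly when these are the coefficients of such a solution $\tilde u$ whose jumps equal $(\A_D^\epsilon-\A_D)(\xi,\zeta)$. By the formula for the jumps, this condition is
\begin{equation}\label{eq:match}
T_k(R_d)(\xi_k,\zeta_k)^\top=h_kj_k(R_d)\qquad\text{for all }k .
\end{equation}
It says that the series \eqref{eq:series} have no jumps across $r=R_d$.

Since $H_k'J_k/(H_kJ_k')\to-1$ as $|k|\to\infty$, equation \eqref{eq:match} implies
\[
|\xi_kJ_k(\omega R_d)|+|\zeta_kH_k(\omega R_d)|\le C|h_kJ_k(\omega R_d)|
\]
for large $|k|$. Hence the first series in \eqref{eq:series} converges geometrically for $r<1/2$, and the second for $R_d\le r<1/2$. We may therefore move the interface from $r=R$ to $r=R_d$ or back, keeping the coefficients and the values outside $D$. This turns $\tilde u$ into a solution of the defect problem, and conversely. If $(\xi,\zeta)\ne0$, this solution is non-zero. If $(\xi,\zeta)=0$, the jumps of $\tilde u$ vanish, so $\tilde u=0$ and the solution is zero.
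\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} H.~Ammari, B.~Davies and E.~O. Hiltunen. Anderson localization in the subwavelength regime. \emph{Comm. Math. Phys.} 405, 2024. arXiv:2205.13337.

\bibitem{point} H.~Ammari, B.~Fitzpatrick, E.~O. Hiltunen and S.~Yu. Subwavelength localized modes for acoustic waves in bubbly crystals with a defect. \emph{SIAM J. Appl. Math.} 78:3316--3335, 2018.

\bibitem{bandgap} H.~Ammari, B.~Fitzpatrick, H.~Lee, S.~Yu and H.~Zhang. Subwavelength phononic bandgap opening in bubbly media. \emph{J. Differential Equations} 263:5610--5629, 2017.

\bibitem{tight} H.~Ammari, E.~O. Hiltunen, P.~Liu, B.~Miao and Y.~Zhu. A tight-binding approach for computing subwavelength guided modes in crystals with line defects. arXiv:2512.05370, 2025.

\bibitem{AHY} H.~Ammari, E.~O. Hiltunen and S.~Yu. Subwavelength guided modes for acoustic waves in bubbly crystals with a line defect. \emph{J. Eur. Math. Soc.} 24:2279--2313, 2022. Numbering refers to arXiv:1904.04512.

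\bibitem{resolvent} H.~Ammari, B.~Miao and J.~Qiu. Resolvent convergence and patch approximation for subwavelength guided modes in non-periodic systems of high-contrast resonators. arXiv:2605.30951, 2026.

\bibitem{santosa} H.~Ammari and F.~Santosa. Guided waves in a photonic bandgap structure with a line defect. \emph{SIAM J. Appl. Math.} 64:2018--2033, 2004.

\bibitem{Brown} B.~M. Brown, V.~Hoang, M.~Plum, M.~Radosz and I.~Wood. Gap localization of TE-modes by arbitrarily weak defects -- multiband case. arXiv:1901.05102, 2019.

\bibitem{FA} F.~Feppon and H.~Ammari. Subwavelength resonant acoustic scattering in fast time-modulated media. \emph{J. Math. Pures Appl.} 187:233--293, 2024.

\bibitem{GJ} J.~Goldstone and R.~L. Jaffe. Bound states in twisting tubes. \emph{Phys. Rev. B} 45:14100--14107, 1992.

\bibitem{HL} R.~Hempel and K.~Lienau. Spectral properties of periodic media in the large coupling limit. \emph{Comm. Partial Differential Equations} 25:1445--1470, 2000.

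\bibitem{Kuchment} P.~Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.} 53:343--414, 2016.

\bibitem{Minnaert} M.~Minnaert. On musical air-bubbles and the sounds of running water. \emph{Philos. Mag.} 16:235--248, 1933.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}. \emph{Isoperimetric Inequalities in Mathematical Physics}. Princeton University Press, 1951.

\end{thebibliography}

\end{document}
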